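\documentclass[11pt, letterpaper, oneside]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Conf}{Conf}
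\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Stacky groupoids and algebraic morphisms of $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lurie asked whether a fully faithful inverse image functor of $\infty$-topoi
that reaches all discrete objects must reach all truncated objects. We show
that it need not, and we determine exactly which objects it must reach. A
truncated object can be built from discrete objects by colimits and finite
limits if and only if it is covered by objects with solvable fundamental
groups. For sheaves on a stacky Lie groupoid this becomes a condition on the
source fibres, which fails for the M\"obius action on triples of points. A
topological stacky group gives a counterexample whose base is a point.
\end{abstract}

\noindent KEY WORDS \quad $\infty$-topoi, stacky groupoids, gerbes, solvable
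groups, acyclic groups

\tableofcontents

\section{Introduction}

Higher groupoids are often studied through their sheaves. A simplicial space,
an orbifold or a stacky groupoid has an $\infty$-topos of sheaves of homotopy
types. Inside it lies the ordinary topos of sheaves of sets, the
\emph{discrete} objects, and one would like to know how much of the former can
be rebuilt from the latter. Sometimes everything can. Local systems of sets on
a space $K$ only see its fundamental groupoid. Yet the constant local system
with fibre $K$ is a colimit of discrete objects, and the path fibrations of
$K$, which generate all local systems, are fibre products of two of its
sections.

Recall from \cite[Section 6.3.6]{htt} that the \emph{image} of a geometric
morphism $f:\cX\to\cY$ is the smallest full subcategory of $\cX$ that contains
$f^*\cY$ and is closed under small colimits and finite limits. The image is
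again an $\infty$-topos, and $f$ is called \emph{algebraic} if its image is all
of $\cX$. The main structural result about this notion is the following.

\begin{prop}[{\cite[Proposition 6.3.6.6]{htt}}]\label{prop:lurie}
Let $f:\cX\to\cY$ be a geometric morphism of $\infty$-topoi. If $f^*$ is fully
faithful and essentially surjective on $1$-truncated objects, then it is
essentially surjective on $n$-truncated objects for every $n$.
\end{prop}

It follows that an $n$-localic $\infty$-topos is algebraic over its $2$-localic
reflection. Two levels lower the analogous statement is false, since a topos
need not be algebraic over its underlying locale. In \cite[Remark 6.3.6.9]{htt}
Lurie asks about the level in between: is it enough in Proposition
\ref{prop:lurie} that $f^*$ be essentially surjective on discrete objects? He
observes that a positive answer would make $\infty$-topos theory a fairly modest
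extension of the classical theory, and that a counterexample would be of
interest if it showed higher categories interacting with geometry.

The proof of Proposition \ref{prop:lurie} uses that $\pi_n$ is abelian for
$n\geq2$. By Giraud's classification \cite{giraud}, the same argument handles
gerbes with abelian band. We know of no further result on the question. We
divide it into three:
\begin{itemize}
\item Does Proposition \ref{prop:lurie} hold with discrete objects in place of
$1$-truncated ones?
\item If not, which truncated objects can be built from discrete ones?
\item Does the failure occur in geometry, and can it occur when $\cY$ is a point?
\end{itemize}

Write $\cX^{\alg}$ for the smallest full subcategory of $\cX$ that contains the
discrete objects and is closed under small colimits and finite limits.

\begin{defi}\label{def:solvable}
An object $F$ of an $\infty$-topos $\cX$ is \emph{$d$-solvable} if the sheaf of
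groups $\pi_1F$ on $F$ has derived length at most $d$. It is \emph{solvable} if
it is $d$-solvable for some $d$. It is \emph{locally solvable} if there is an
effective epimorphism $\coprod_iF_i\to F$ with every $F_i$ solvable. We call
$\cX$ locally solvable if all its objects are.
\end{defi}

Our first theorem says exactly when Lurie's question has a positive answer.

\begin{thm}\label{thm:main}
A truncated object of an $\infty$-topos $\cX$ belongs to $\cX^{\alg}$ if and
only if it is locally solvable. Moreover the following are equivalent:
\begin{enumerate}
\item $\cX$ is locally solvable;
\item whenever $f:\cX\to\cY$ is a geometric morphism with $f^*$ fully faithful
and essentially surjective on discrete objects, $f^*$ is essentially surjective
on $n$-truncated objects for every $n$;
\item the same holds for $n=1$.
\end{enumerate}
If $\cX$ is $m$-localic for some finite $m$, these conditions hold if and only
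if $\cX$ is algebraic over its $1$-localic reflection.
\end{thm}

The answer in general is negative, and a bare counterexample takes only a few
lines (Example \ref{ex:two}). The next two theorems answer the third question.
A stacky groupoid $\cG\rra M$ has an $\infty$-topos $\Sh(B\cG)$ of equivariant
sheaves. For $b\in M$ and $U\subset M$ open, let
$\cG(b,U)=\bs^{-1}(b)\cap\bt^{-1}(U)$ be the stack of arrows from $b$ into $U$.

\begin{thm}\label{thm:lie}
Let $\cG\rra M$ be a finite-dimensional stacky Lie groupoid. Then $\Sh(B\cG)$ is
locally solvable if and only if the following holds. For every $a\in M$ and
every open neighbourhood $U$ of $a$, there are an open neighbourhood
$V\subset U$ of $a$ and an integer $d$ such that the image of
\[ \pi_1\,\cG(b,V)\longrightarrow\pi_1\,\cG(b,U) \]
has derived length at most $d$, for all $b\in M$ and all base points. This
condition fails for the action groupoid of $PGL_2(\mathbb C)$ on
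$(\mathbb{CP}^1)^3$.
\end{thm}

\begin{thm}\label{thm:point}
Let $G$ be a nontrivial countable acyclic group, and let $\cG$ be the
topological stacky group $\big[\prod_{\N}G\big/\bigoplus_{\N}G\big]$. Then the
constant sheaf functor $\cS\to\Sh(B\cG)$ is fully faithful and essentially
surjective on discrete objects. It is not essentially surjective on
$1$-truncated objects.
\end{thm}

Thus there is an $\infty$-topos with the shape of a point and the sheaves of
sets of a point, which nevertheless carries non-constant sheaves of groupoids.

Theorems \ref{thm:lie} and \ref{thm:point} use Zhu's correspondence \cite{zhu} between stacky groupoids
and $2$-groupoids, the latter understood as Kan simplicial objects as in
\cite{duskin, henriques}. The simplicial side of the correspondence produces
the $\infty$-topos. The stacky side exhibits the obstruction, because the
fundamental groups in Definition \ref{def:solvable} turn out to be those of
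pieces of the stack of arrows. A similar step, that of presenting an object by a
groupoid whose arrows form a simpler stack, completes the proof of Theorem
\ref{thm:main}. The group in Theorem \ref{thm:point} is a nonabelian relative
of the \'etale stacky groups, such as $[\R/(\mathbb Z+\sqrt2\,\mathbb Z)]$, that
arise in the integration of Lie algebroids \cite{tz}.

We also borrow three standard tools. These are the Postnikov argument of
\cite[Proposition 6.3.6.6]{htt}, the rigidification of a stack along a normal
subgroup of its inertia \cite{aov}, and the fact that acyclic maps are
epimorphisms of homotopy types \cite{hh, raptis}. Like Proposition
\ref{prop:lurie}, Theorem \ref{thm:main} concerns truncated objects. We do not
give a description of the untruncated objects of $\cX^{\alg}$.\\

\noindent{\bf Notation Chart}\\
$\cS$: the $\infty$-category of spaces;\\
$\underline K$, $\Gamma F$: the constant sheaf on a space $K$, the global
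sections of $F$;\\
$\tau_{\le n}$: the $n$-truncation;\\
$\pi_nF$, $\pi_n(g)$: the homotopy sheaves of an object $F$ and of a map
$g:F\to B$, both of which are discrete objects over $F$;\\
$\cG\rra M$, $\bs$, $\bt$: a stacky groupoid, its source and its target;\\
$X$, $B\cG$: the $2$-groupoid corresponding to $\cG$, and its realization;\\
$E_\alpha$, $E_U$: charts at a point of an $\infty$-topos (Definition
\ref{def:charts}).

\section{Solvable objects in an $\infty$-topos}\label{sec:solvable}

We follow the conventions of \cite{htt}. In particular, an $n$-connective map
of spaces is one whose fibres are $(n-1)$-connected. An \emph{$n$-gerbe} is a
map that is both $n$-connective and $n$-truncated.

We recall some facts from \cite[Section 6.5.1]{htt}. Homotopy sheaves commute
with base change and with inverse image functors. A map $g:F\to B$ gives an
exact sequence
\begin{equation}\label{eq:les}
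\pi_1(g)\longrightarrow\pi_1F\longrightarrow g^*\pi_1B .
\end{equation}
The second map is injective if $g$ is $0$-truncated, surjective if $g$ is
$1$-connective, and bijective if $g$ is $2$-connective. In the last two cases
$g$ is also an effective epimorphism. Finally, $\pi_1$ of the diagonal
$B\to B\times B$ is $\pi_2B$, which is abelian.

Define group words by $\delta_0(x)=x$ and
$\delta_{d+1}(\mathbf x,\mathbf y)=[\delta_d(\mathbf x),\delta_d(\mathbf y)]$.
A sheaf of groups has derived length at most $d$ when it satisfies the law
$\delta_d=1$. This law passes to subgroups, quotients and products. It is
preserved by inverse image functors, and it is detected by any jointly
conservative family of them, for instance by pull-back along an effective
epimorphism.

\subsection{Locally solvable objects}

\begin{lemma}\label{lemma:fp}
If $F$ and $F'$ are $d$-solvable and $B$ is any object, then every fibre
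product $F\times_BF'$ is $(d+1)$-solvable.
\end{lemma}
\begin{proof}
The map $g:F\times_BF'\to F\times F'$ is a base change of the diagonal of $B$,
so $\pi_1(g)$ is abelian. Since $F\times F'$ is $d$-solvable, \eqref{eq:les}
shows that the values of $\delta_d$ on $\pi_1(F\times_BF')$ lie in the image of
$\pi_1(g)$. Hence they commute with each other.
\end{proof}

Call a full subcategory of $\cX$ \emph{admissible} if it contains the discrete
objects and is closed under small colimits and finite limits. Thus $\cX^{\alg}$
is the smallest admissible subcategory.

\begin{prop}\label{prop:closed}
The locally solvable objects form an admissible subcategory. Hence every object
of $\cX^{\alg}$ is locally solvable.
\end{prop}
\begin{proof}
Discrete objects, including the terminal one, are $0$-solvable. The colimit of
a diagram receives an effective epimorphism from the coproduct of its terms, so
colimits of locally solvable objects are locally solvable. Now let
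$\coprod F_i\to F$ and $\coprod F'_j\to F'$ be effective epimorphisms with
$F_i$ and $F'_j$ solvable. Then $\coprod_{i,j}F_i\times_BF'_j\to F\times_BF'$
is an effective epimorphism, and its summands are solvable by Lemma
\ref{lemma:fp}.
\end{proof}

\begin{lemma}\label{lemma:trunc}
An object $F$ is locally solvable if and only if $\tau_{\le1}F$ is. If $F$ is
locally solvable and $n$-truncated with $n\ge1$, then the $F_i$ in Definition
\ref{def:solvable} can be chosen $n$-truncated.
\end{lemma}
\begin{proof}
The source of a $2$-connective map is $d$-solvable if and only if its target
is. The map $F\to\tau_{\le1}F$ is $2$-connective. So a solvable cover of $F$ is
one of $\tau_{\le1}F$, and a solvable cover of $\tau_{\le1}F$ pulls back to one
of $F$. For the second statement, replace $F_i$ by $\tau_{\le n}F_i$.
\end{proof}

In particular, whether $\cX$ is locally solvable depends only on its
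$1$-truncated objects. So $\cX$ is locally solvable if and only if its
$2$-localic reflection is.

\subsection{From discrete objects to solvable objects}

We prove the converse of Proposition \ref{prop:closed} for truncated objects by
several lemmas. Throughout this subsection, $\cY\subset\cX$ is an admissible
subcategory.

We use the classification of gerbes in the following form (see \cite[Section
7.2.2 and Theorem 7.2.2.26]{htt}, and \cite{giraud} for $n=1$). Let $g:F\to B$
be an $n$-gerbe with $n\ge1$ and with $\pi_n(g)$ abelian. Then $\pi_n(g)$ is the
pull-back of a discrete abelian group object $\Pi$ of $\cX_{/B}$, and
\begin{equation}\label{eq:gerbe}
F\simeq B\times_{K_B(\Pi,n+1)}B
\end{equation}
for two sections of the Eilenberg--MacLane object $K_B(\Pi,n+1)\to B$.

\begin{lemma}\label{lemma:gerbe}
Suppose that the total space of every discrete object of $\cX_{/B}$ lies in
$\cY$. If $g:F\to B$ is an $n$-gerbe with $n\geq1$ and $\pi_n(g)$ abelian, then
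$F\in\cY$.
\end{lemma}
\begin{proof}
By assumption $B$ and $\Pi=K_B(\Pi,0)$ lie in $\cY$. The object $K_B(\Pi,m+1)$
is the realization of a simplicial object whose terms are fibre powers of
$K_B(\Pi,m)$ over $B$. By induction, all $K_B(\Pi,m)$ lie in $\cY$. As $\cY$ is
full and closed under fibre products, \eqref{eq:gerbe} gives $F\in\cY$.
\end{proof}

\begin{lemma}\label{lemma:rigid}
Let $F$ be $1$-truncated and $(d+1)$-solvable. Then there is a $1$-gerbe
$q:F\to B$ such that $\pi_1(q)$ is abelian and $B$ is $1$-truncated and
$d$-solvable.
\end{lemma}
\begin{proof}
Write $\cX$ as a left exact localization $L:\Fun(C^{op},\cS)\to\cX$, and regard
$F$ as a presheaf of groupoids. Since $F$ is $1$-truncated, $\pi_1F$ is the
finite limit $F^{S^1}\to F$, which is preserved by the inclusion of $\cX$ into
presheaves. Hence all automorphism groups in all the groupoids $F(c)$ have
derived length at most $d+1$.

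The groupoids whose automorphism groups have derived length at most $d$ form a
reflective subcategory of $\tau_{\le1}\cS$. Let $Q$ be the reflection. On a
component, its unit is $BH\to B(H/H^{(d)})$, with fibre $BH^{(d)}$. For the
groups $H$ occurring in $F(c)$, the derived subgroup $H^{(d)}$ is abelian. So
$F\to Q\circ F$ has the required properties in the $\infty$-topos of
presheaves. These properties are preserved by $L$, and we take
$B=L(Q\circ F)$.
\end{proof}

\begin{lemma}\label{lemma:solv}
Every truncated solvable object lies in $\cY$.
\end{lemma}
\begin{proof}
We first note that if $B$ is $m$-truncated with $m\geq1$ and $d$-solvable, then
so is the total space of every discrete object over $B$. Indeed, a
$0$-truncated map is injective on $\pi_1$.

We show by induction on $d$ that $1$-truncated $d$-solvable objects lie in
$\cY$. For $d=0$ they are discrete. Let $F$ be $1$-truncated and
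$(d+1)$-solvable, and take $F\to B$ as in Lemma \ref{lemma:rigid}. By the note
and the induction hypothesis, all discrete objects over $B$ lie in $\cY$. So
$F\in\cY$ by Lemma \ref{lemma:gerbe}.

Next we show by induction on $n\ge1$ that $n$-truncated solvable objects lie in
$\cY$. Let $F$ be such an object with $n\ge2$, and put $B=\tau_{\le n-1}F$. Then
$B$ is solvable and $F\to B$ is an $n$-gerbe. The discrete objects over $B$ are
$(n-1)$-truncated and solvable, so they lie in $\cY$. Lemma \ref{lemma:gerbe}
again gives $F\in\cY$.
\end{proof}

\begin{prop}\label{prop:locsolv}
Every truncated locally solvable object lies in $\cY$.
\end{prop}
\begin{proof}
Let $F$ be $n$-truncated with $n\ge1$. By Lemma \ref{lemma:trunc} there is an
effective epimorphism $M=\coprod F_i\to F$ with each $F_i$ solvable and
$n$-truncated. Then $F$ is the realization of the groupoid $M\times_FM\rra M$,
whose object of $k$-simplices is
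\[ \coprod_{i_0,\dots,i_k}F_{i_0}\times_F\dots\times_FF_{i_k}. \]
Each summand is $n$-truncated, and it is solvable by Lemma \ref{lemma:fp}. So
each summand lies in $\cY$ by Lemma \ref{lemma:solv}, and hence so does $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement is Propositions \ref{prop:closed} and \ref{prop:locsolv}.
For $f$ as in item 2, the essential image of $f^*$ is admissible. So item 1
implies item 2 by Proposition \ref{prop:locsolv}, and item 2 implies item 3.

Let $\ell:\cX\to\cX_1$ be the $1$-localic reflection \cite[Section 6.4.5]{htt}.
The $\infty$-topos $\cX_1$ is generated under colimits by its discrete objects,
and $\ell^*$ identifies these with the discrete objects of $\cX$. Hence the
image of $\ell$ is $\cX^{\alg}$. By \cite[Proposition 6.3.6.2]{htt},
$\cX^{\alg}$ is therefore an $\infty$-topos, and its inclusion is the inverse
image functor of a geometric morphism $\cX\to\cX^{\alg}$. Item 3, applied to
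this morphism, shows that all $1$-truncated objects are locally solvable. By
Lemma \ref{lemma:trunc} this gives item 1.

Finally, $\ell$ is algebraic exactly when $\cX^{\alg}=\cX$, and this implies
item 1. Conversely, an $m$-localic $\infty$-topos is generated under colimits by
truncated objects, so in that case item 1 implies $\cX^{\alg}=\cX$.
\end{proof}

\subsection{Charts at a point}

We now turn local solvability into a condition that can be computed.

\begin{defi}\label{def:charts}
A \emph{system of charts} at a point $x$ of $\cX$ is an inverse system
$(E_\alpha)$ in $\cX$, indexed by a directed set, together with an equivalence
\[ \colim_\alpha\Map(E_\alpha,F)\simeq x^*F \]
that is natural in the $1$-truncated object $F$.
\end{defi}

\begin{prop}\label{prop:charts}
Suppose that $\cX$ has a jointly conservative set $P$ of points, each with a
system of charts. Then $\cX$ is locally solvable if and only if the following
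holds. For every $x\in P$ and every chart $E_\alpha$ at $x$, there are
$\beta\ge\alpha$ and an integer $d$ such that the image of
\[ \pi_1(y^*E_\beta)\longrightarrow\pi_1(y^*E_\alpha) \]
has derived length at most $d$, for all $y\in P$ and all base points.
\end{prop}
\begin{proof}
Replacing $E_\alpha$ by $\tau_{\le1}E_\alpha$ changes neither the hypothesis nor
the condition, so we may assume that the charts are $1$-truncated.

Suppose that $\cX$ is locally solvable, and cover $E_\alpha$ by $1$-truncated
solvable objects $F_i$. The point of $x^*E_\alpha$ represented by the identity
of $E_\alpha$ lifts to some $x^*F_i$. The lift is represented by a map
$E_\beta\to F_i$. After increasing $\beta$, the composite
$E_\beta\to F_i\to E_\alpha$ is homotopic to the transition map. If $F_i$ is
$d$-solvable, then the condition holds with this $\beta$ and this $d$.

Conversely, assume the condition and let $F$ be $1$-truncated. A point of $x^*F$
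is represented by a map $E_\alpha\to F$. Choose $\beta$ and $d$, and factor the
transition map as $E_\beta\to I\to E_\alpha$, where the first map is
$1$-connective and the second is $0$-truncated. Each $y^*$ preserves this
factorization, so the fundamental groups of $y^*I$ are the images appearing in
the condition. Hence $I$ is $d$-solvable, and the given point of $x^*F$ lifts to
$x^*I$.

Choose such a map $I\to F$ for each $x\in P$ and each component of $x^*F$. These
maps are jointly surjective on $\pi_0$ of every stalk, so they form an effective
epimorphism. Thus $F$ is locally solvable, and Lemma \ref{lemma:trunc} finishes
the proof.
\end{proof}

\begin{cor}\label{cor:presheaf}
For a small $\infty$-category $C$, the $\infty$-topos $\Fun(C,\cS)$ is locally
solvable if and only if, for each object $c$, the fundamental groups of the
spaces $\Map(c,c')$, $c'\in C$, are solvable of bounded derived length.
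\end{cor}
\begin{proof}
Evaluation at $c$ is a point with the single chart $\Map(c,-)$.
\end{proof}

For instance, the $\infty$-topos of $SO(3)$-spaces is not locally solvable. It
consists of presheaves on the orbit category \cite{elmendorf}, and one of the
mapping spaces in that category is the Poincar\'e sphere $SO(3)/A_5$.

Recall that a space $L$ is \emph{acyclic} if it has the integral homology of a
point, and that a group $G$ is acyclic if $BG$ is. The unreduced suspension
$*\sqcup_L*$ of an acyclic space is simply connected and acyclic, hence
contractible. So the diagonal $Z\to Z^L$ is a monomorphism, that is, an
inclusion of components, for every space $Z$. A nontrivial acyclic group is
perfect and therefore not solvable. Higman's four-generator group is a countable
example \cite{higman, dv}.

\begin{example}\label{ex:two}
Let $L=BG$ with $G$ nontrivial and acyclic. Let $C$ have two objects $a$ and
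$b$, with trivial endomorphisms, $\Map(a,b)=L$ and $\Map(b,a)=\emptyset$. An
object of $\Fun(C,\cS)$ is a map $L\times F_a\to F_b$, and
\[ \Map(F,F')=\Map(F_a,F'_a)\times_{\Map(F_a,F'_b)^L}\Map(F_b,F'_b). \]
Consider restriction along $C\to\Delta^1$. It is an inverse image functor, and
it is fully faithful because $Z\to Z^L$ is a monomorphism. It reaches all
discrete objects because $L$ is connected. It misses the $1$-truncated object
$\mathrm{id}:L\times *\to L$, because $L$ is not contractible.
\end{example}

\section{Sheaves on stacky groupoids}\label{sec:stacky}

\subsection{The classifying $\infty$-topos}

We work in two categories $\bT$ at once. The first consists of
finite-dimensional second countable Hausdorff smooth manifolds. The second
consists of second countable metrizable spaces with a basis of clopen sets. Both
are essentially small, and we give them the topology of open covers. Let $\bH$
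be the $\infty$-topos of sheaves of spaces on $\bT$. Spaces that lie locally in
$\bT$, and stacks presented by groupoids of such spaces, define objects of
$\bH$.

For $T\in\bT$, the inclusion of the open subsets of $T$ extends to a functor
$\Sh(T)\to\bH_{/T}$. It preserves colimits and finite limits and commutes with
pull-back in $T$. It is fully faithful, because its right adjoint, restriction
to open subsets, preserves colimits and the unit is invertible on open subsets.
We regard $\Sh(T)$ as a full subcategory of $\bH_{/T}$; compare
\cite{carchedi}. Each $T$ is paracompact of finite covering dimension. So
equivalences in $\Sh(T)$, and hence in $\bH$, are detected on stalks
\cite[Sections 7.2.1 and 7.2.3]{htt}.

Let $\cG\rra M$ be a stacky groupoid with $M\in\bT$. A \emph{good chart} is a
chart of the stack $\cG$ through which the identity section factors. In the
smooth case good charts always exist \cite[Section 3.1]{zhu}. By \cite[Theorems
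4.1 and 4.2]{zhu}, a good chart determines a $2$-groupoid $X$ with $X_0=M$ and
with $X_1$ the chart, such that the groupoid of bigons
\[ d_2^{-1}(s_0X_0)\rra X_1 \]
presents $\cG$. We define $B\cG\in\bH$ to be the realization of $X$.

\begin{lemma}\label{lemma:arrows}
The map $M\to B\cG$ is an effective epimorphism, and
$M\times_{B\cG}M\simeq\cG$ over $M\times M$.
\end{lemma}
\begin{proof}
The first claim holds for any realization. For the second, let $D_k=X_{k+1}$ be
the d\'ecalage of $X$, and let $D\to X$ drop the last vertex. The inclusion
$M\to D$ is a simplicial homotopy equivalence. The horn maps of $X$ have local
sections, so $D\to X$ is a Kan fibration on stalks. Therefore
$M\times_{B\cG}M$ is the realization of $D\times_XM$, which is the nerve of the
groupoid of bigons.
\end{proof}

\begin{defi}
The \emph{classifying $\infty$-topos} $\Sh(B\cG)$ is the full subcategory of
$\bH_{/B\cG}$ of those objects whose pull-back to $M$ lies in $\Sh(M)$.
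\end{defi}

This category is the fibre product $\bH_{/B\cG}\times_{\bH_{/M}}\Sh(M)$ along
inverse image functors. So it is an $\infty$-topos, whose colimits and finite
limits are computed in $\bH_{/B\cG}$ \cite[Proposition 6.3.2.3]{htt}. Every map
$T\to B\cG$ lifts locally to $M$, so descent gives
\begin{equation}\label{eq:limit}
\Sh(B\cG)\simeq\lim_{T\to B\cG}\Sh(T)\simeq\lim_{[k]\in\Delta}\Sh(X_k).
\end{equation}
Each $b\in M$ defines a point of $\Sh(B\cG)$, and these points are jointly
conservative.

\subsection{Stacky Lie groupoids}

In this subsection $\bT$ is the category of manifolds. We construct charts by
taking fibrewise homotopy types of submersions. This construction is standard
(compare \cite{volpe}), and we include the argument.

Call an object of $\bH_{/T}$ \emph{submersive} if it lies in the closure under
colimits of the projections $\R^k\times V\to T$, where $k\geq0$ and $V\subset T$
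is open. The submersive objects include $\Sh(T)$ and are stable under pull-back
in $T$. An object that is submersive over each member of an open cover is
submersive, since it is the colimit of its restrictions to the finite
intersections.

A submersion $W\to T$ is submersive, even if $W$ is not Hausdorff. Indeed, $W$
has a basis of open sets of the form $\R^k\times V$. It therefore has a
hypercover by disjoint unions of such sets, and the realization of this
hypercover is $W$, as one sees on stalks. Realizing the nerve of a presentation,
we see that a submersion from a differentiable stack to $T$ is also submersive.

\begin{lemma}\label{lemma:shape}
The inclusion of $\Sh(T)$ into the submersive objects has a left adjoint
$\Pi_T$, and $\Pi_T$ commutes with pull-back along every smooth map $T'\to T$.
\end{lemma}
\begin{proof}
Pull-back of sheaves along $\R^k\times V\to V$ is fully faithful
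\cite[Lemma A.2.9]{ha}. Hence $\R^k\times V\to V$ is a reflection into $\Sh(T)$.
Its pull-back to $T'$ has the same form, so it is again a reflection. Since
$\Sh(T)$ is closed under colimits and pull-back preserves colimits, the objects
having a reflection that is stable under pull-back are closed under colimits.
\end{proof}

When $T$ is a point, $\Pi_T$ preserves colimits and contracts each $\R^k$. So it
sends a manifold or a differentiable stack to its homotopy type. This is the
meaning of $\pi_1$ in Theorem \ref{thm:lie}.

\begin{lemma}\label{lemma:liecharts}
For each open $U\subset M$ there is an object $E_U\in\Sh(B\cG)$, functorial in
$U$, with the following properties.
\begin{enumerate}
\item $\Map(E_U,F)\simeq F|_M(U)$, naturally in $F$ and $U$.
\item For $b\in M$, the stalk $b^*E_U$ is the homotopy type of $\cG(b,U)$,
naturally in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:arrows}, the pull-back of $U\to B\cG$ to $M$ is
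$\bs:\bt^{-1}(U)\to M$. This is a submersion from a differentiable stack. Since
every $T\to B\cG$ lifts locally to $M$, the object $U\times_{B\cG}T$ is
submersive over $T$.

By Lemma \ref{lemma:shape}, the objects $\Pi_T(U\times_{B\cG}T)$ are compatible
with pull-back. So by \eqref{eq:limit} they define an object $E_U$. Mapping
spaces in $\bH_{/B\cG}$ are the limits over $T\to B\cG$ of the mapping spaces in
$\bH_{/T}$. Hence $\Map(E_U,F)\simeq\Map_{B\cG}(U,F)$, which is item 1. Item 2
is the case $T=\{b\}$ of the definition of $E_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
By item 1 of Lemma \ref{lemma:liecharts}, the objects $E_U$ with $U\ni a$ form a
system of charts at $a$. By item 2, the condition of Proposition
\ref{prop:charts} is the one in the theorem.

Now let $PGL_2(\mathbb C)$ act diagonally on $M=(\mathbb{CP}^1)^3$, and let $b$
be a triple of distinct points. The action is simply transitive on the space
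$\Conf_3(\mathbb{CP}^1)$ of such triples. Hence
\[ \cG(b,U)\cong U\cap\Conf_3(\mathbb{CP}^1). \]
Take $a=(0,0,0)$ and $U=D^3$, where $D\subset\mathbb C$ is the unit disc. Every
neighbourhood $V\subset U$ of $a$ contains $D'^3$ for a smaller concentric disc
$D'$. The inclusion $\Conf_3(D')\to\Conf_3(D)$ is a homotopy equivalence. So for
a base point in $\Conf_3(D')$, the image of $\pi_1\cG(b,V)$ is the whole pure
braid group $\pi_1\Conf_3(D)$. This group is the product of $\mathbb Z$ with a
free group of rank two, and it is not solvable.
\end{proof}

\paragraph{The \'etale case}
Suppose that the source fibres of $\cG$ are discrete groupoids. Then the
fundamental groups of $\cG(b,U)$ are automorphism groups of arrows. By Lemma
\ref{lemma:arrows} these are second homotopy groups of the space $B\cG(*)$, so
they are abelian. For such stacky groupoids Lurie's question therefore has a
positive answer.

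\section{Stacky groups and a counterexample over a point}\label{sec:groups}

In this section $\bT$ is the category of zero-dimensional spaces of Section
\ref{sec:stacky}. We fix a crossed module $\partial:N\to A$ of the following
kind. The group $A$ is Hausdorff and second countable, and its open subgroups
form a basis of neighbourhoods of the identity. The group $N$ is countable and
discrete, and the action of $A$ on $N$ is continuous. For an open subgroup
$U\subset A$ we put $N_U=\partial^{-1}(U)$.

The quotient $\cG=[A/N]$ is a stacky group, with good chart $A$. The
corresponding $2$-groupoid is the usual nerve of the crossed module, with
\[ X_0=*,\qquad X_1=A,\qquad X_2=A\times A\times N. \]
So $B\cG$ is the delooping of the group object $\cG$ of $\bH$. An object of
$\Sh(B\cG)$ is a space together with a continuous action of $\cG$. The point $x$
that forgets the action is conservative.

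\begin{thm}\label{thm:groups}
Let $\cG=[A/N]$ be as above.
\begin{enumerate}
\item $\Sh(B\cG)$ is locally solvable if and only if $N_U$ is solvable for some
open subgroup $U$.
\item If $\partial N$ is dense in $A$, then every discrete object of $\Sh(B\cG)$
is constant.
\item If $\partial N$ is dense and $N_U$ is acyclic for all $U$ in a basis of
open subgroups, then the constant sheaf functor $\cS\to\Sh(B\cG)$ is fully
faithful.
\end{enumerate}
\end{thm}

\subsection{Charts from open subgroups}

An open subgroup $U\subset A$ gives a homomorphism $U\to\cG$, and hence a map
$BU\to B\cG$. We call this object $E_U\in\bH_{/B\cG}$.

\begin{lemma}\label{lemma:fibre}
The object $E_U$ lies in $\Sh(B\cG)$, and $x^*E_U$ is the action groupoid of $N$
on the set $A/U$. If $\partial N$ is dense, then $x^*E_U\simeq BN_U$.
\end{lemma}
\begin{proof}
The fibre of $BU\to B\cG$ is the quotient $\cG/U$. The stack $\cG$ is the
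realization of $N^\bullet\times A$, with $N$ acting on $A$ from the left through
$\partial$, and $U$ acts by right translation on the factor $A$. Since $U$ is
open, the quotient sheaf $A/U$ is constant. So $\cG/U$ is the constant sheaf on
the realization of the simplicial set $N^\bullet\times A/U$. If $\partial N$ is
dense, then $N$ acts transitively on $A/U$, and the stabilizer of the trivial
coset is $N_U$.
\end{proof}

\begin{lemma}\label{lemma:germ}
For every truncated $F\in\Sh(B\cG)$, evaluation at the base points of the $BU$
gives an equivalence
\[ \colim_U\Map(E_U,F)\longrightarrow x^*F . \]
\end{lemma}
\begin{proof}
Let $F_k\in\Sh(A^k)$ be the pull-back of $F$ along $A^k\to BA\to B\cG$. Since
$BU$ is the realization of $U^\bullet$, we have
\[ \Map(E_U,F)\simeq\Tot\,F_\bullet(U^\bullet). \]
The sets $U^k$ form a basis of neighbourhoods of the identity of $A^k$. So
$\colim_UF_k(U^k)$ is the stalk of $F_k$ at the identity, which is $x^*F$. As
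$k$ varies, these stalks form the constant cosimplicial space on $x^*F$.

If $F$ is $n$-truncated, then so are all the spaces $F_k(U^k)$. On cosimplicial
$n$-truncated spaces, totalization is a finite limit. It therefore commutes
with the filtered colimit over $U$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:postnikov}
Every $F\in\bH$ is the limit of its truncations $\tau_{\le n}F$.
\end{lemma}
\begin{proof}
Every open cover of a space in $\bT$ is refined by a countable partition into
clopen sets. So a presheaf is a sheaf exactly when it takes countable disjoint
unions to products. Truncation of spaces preserves products. Hence truncations
in $\bH$ are computed objectwise, and the claim follows from the corresponding
one for spaces.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Lemma \ref{lemma:germ}, the $E_U$ form a system of charts at $x$. Let
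$V\subset U$ be open subgroups. By Lemma \ref{lemma:fibre}, the map
$x^*E_V\to x^*E_U$ induces on $\pi_1$, at the coset $aV$, the inclusion
${}^aN_V\subset{}^aN_U$. Its image is isomorphic to $N_V$. Item 1 now follows
from Proposition \ref{prop:charts}.

Suppose that $\partial N$ is dense. Then $x^*E_U$ is connected, so
$\tau_{\le0}E_U$ is terminal. For discrete $F$ this gives
$\Gamma F\simeq\Map(E_U,F)$ for every $U$. By Lemma \ref{lemma:germ}, the map
$\Gamma F\to x^*F$ is then a bijection. This map is the stalk of the counit
$\underline{\Gamma F}\to F$. So the counit is an equivalence, which proves
item 2.

For item 3, let $U$ run through the given basis. The functor $x^*$ is
conservative and preserves push-outs, and $x^*E_U\simeq BN_U$ is acyclic. So the
push-out $1\sqcup_{E_U}1$ is terminal. Consequently $\Gamma F\to\Map(E_U,F)$ is
a monomorphism for every $F$. A filtered colimit of monomorphisms of spaces is a
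monomorphism. By Lemma \ref{lemma:germ}, it follows that
\[ \Gamma F\longrightarrow x^*F \]
is a monomorphism for every truncated $F$.

Take $F=\underline K$ with $K$ a truncated space. The composite
$K\to\Gamma\underline K\to x^*\underline K=K$ is the identity. So the second map
is a monomorphism with a section, hence an equivalence. Therefore the unit
$K\to\Gamma\underline K$ is an equivalence.

For an arbitrary space $K$ we have
$\Gamma\underline K=\Map_{\bH}(B\cG,\underline K)$, where on the right
$\underline K$ is the constant sheaf in $\bH$. The constant sheaf functor
commutes with truncation, so Lemma \ref{lemma:postnikov} gives
\[ \Gamma\underline K\simeq\lim_n\Gamma\,\underline{\tau_{\le n}K}
\simeq\lim_n\tau_{\le n}K\simeq K . \]
The unit is thus always an equivalence, and the constant sheaf functor is fully
faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
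Let $A=\prod_{\N}G$ with the product topology. Let $N=\bigoplus_{\N}G$ be the
normal subgroup of sequences with finite support, with the discrete topology,
and let $\partial$ be the inclusion. The subgroups $U_m=\prod_{i\ge m}G$ form a
basis of open subgroups. Each element of $N$ is centralized by some $U_m$, so
the conjugation action of $A$ on $N$ is continuous. Also $N$ is dense in $A$.

The group $N_{U_m}=\bigoplus_{i\ge m}G$ is an increasing union of finite powers
of $G$, so it is acyclic by the K\"unneth formula. By items 2 and 3 of Theorem
\ref{thm:groups}, the constant sheaf functor is fully faithful and essentially
surjective on discrete objects.

Every $N_U$ contains a copy of $G$, which is not solvable. By item 1 and Lemma
\ref{lemma:trunc}, some $1$-truncated object is not locally solvable. Constant
objects are colimits of the terminal object, so they are locally solvable.
Hence this object is not constant.
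\end{proof}

\begin{remark}
The bound on the derived length in Definition \ref{def:solvable} cannot be
dropped. Take $A=\prod_iG_i$ and $N=\bigoplus_iG_i$, where the $G_i$ are finite
solvable groups. Every finitely generated subgroup of $N$ is then solvable. By
Theorem \ref{thm:groups}, however, $\Sh(B\cG)$ is locally solvable only if the
derived lengths of the $G_i$ are bounded. When they are unbounded, the
$2$-localic reflection of $\Sh(B\cG)$ has the point as its $1$-localic
reflection, and by Theorem \ref{thm:main} it is not algebraic over that point.
\end{remark}

\end{document}
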